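# A short proof of a power saving in the Rankin–Selberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huang's theorem that the exponent $3/5$ in the Rankin–Selberg problem can be lowered by $1/560$. The proof gives the larger saving $1/310$, unconditionally, for holomorphic and Maass forms. It applies the Voronoi formula once and obtains cancellation from Parseval's identity for a periodic function. It needs no delta method, stationary phase, exponent pairs or Weil bound.

## 1. Introduction

Let $f$ be a holomorphic or Maass Hecke cusp form for $\mathrm{SL}_2(\mathbb Z)$, with normalized Hecke eigenvalues $\lambda(n)$. Put
$$\Delta(X)=\sum_{n\le X}\lambda(n)^2-\frac{L(1,\operatorname{Sym}^2f)}{\zeta(2)}\,X .$$

### Known results

Rankin [Ra] and Selberg [Se] proved $\Delta(X)\ll X^{3/5}$. Huang [H1] was the first to obtain $\Delta(X)\ll X^{3/5-\delta+\varepsilon}$ with $\delta>0$, namely $\delta=1/560$. This was improved by Pal [Pa] and by Huang [H2], who reached $\delta=3/305$. The best value I know of is $\delta=1/35$, due to Dasgupta, Leung and Young [DLY]. They deduce it from the bound $T^{4/3+\varepsilon}$ for the second moment of a $\mathrm{GL}_3$ $L$-function. Pal had obtained the first power saving over the classical bound $T^{3/2+\varepsilon}$ for that moment.

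These proofs rest on the delta method followed by Voronoi summation. Huang's proof, which [H2] refines, also uses two Poisson summations, repeated stationary phase, Weil's bound and a fifth-derivative van der Corput estimate. The proof in [DLY] also uses two Poisson summations, stationary phase, reciprocity, bounds for twisted Kloosterman sums and the hybrid large sieve.

### Results

**Theorem 1.** *For every $f$ as above, $X\ge1$ and $\varepsilon>0$,*
$$\Delta(X)\ll_{f,\varepsilon}X^{3/5-1/310+\varepsilon}.$$

This contains the main theorem of [H1]. In §7 we also recover Huang's companion result for $1\boxplus\Phi$, with the same improved exponent.

Throughout, $\Phi$ is either $\operatorname{Sym}^2f$, which is cuspidal on $\mathrm{GL}_3$ by [GJ], or a Hecke–Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. Its normalized coefficients are $A(m,n)$. We write $A(n)=A(1,n)$ and $L(s)=\sum A(n)n^{-s}$.

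**Theorem 2.** *For $T\ge1$,*
$$\int_{-T}^T|L(\tfrac12+it)|^2\,dt\ll_{\Phi,\varepsilon}T^{3/2-1/50+\varepsilon}.$$

### What is new

The contribution is the proof; the exponents are weaker than those of [DLY]. Beyond the standard facts quoted in §2, it uses only Dirichlet's approximation theorem, contour shifts and elementary $L^2$ theory.

Let $S(\alpha)=\sum A(n)w(n/N)e(n\alpha)$, with $w$ a smooth bump function. The critical case of Theorem 2 asks us to beat Parseval's bound $O(N)$ for $\int_{|\alpha|\le N^{-1/3}}|S(\alpha)|^2d\alpha$. We cover this range by arcs around fractions $a/q$ with $q\le N^{2/5}$. Only $O(N^{1/15})$ numerators $a$ occur. We show that each contributes $O(N^{1-2/25+\varepsilon})$, which suffices because $2/25>1/15$.

For a fixed numerator, the Voronoi formula produces Kloosterman sums of varying modulus, which must be shown to be nearly orthogonal on short intervals. The key observation is that this is needed only *on average over the position of the interval*. Their inner products are periodic functions of that position, so Parseval's identity bounds them (Lemma 2). No cancellation inside a Kloosterman sum is used, and moduli with common factors need no separate treatment.

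### Ideas taken from elsewhere

The passage from Theorem 2 to Theorem 1 is known [Iv, Pa, DLY]. Miller [Mi] combined Dirichlet approximation with the Voronoi formula to bound $S(\alpha)$ pointwise. Taking moduli below $\sqrt N$, and treating the dual sum as a large sieve problem with fixed numerator, follows [ALM, DLY]. Inequality (4) is a form of Gallagher's lemma [Ga], averaged over the length as in Saffari–Vaughan [SV]. Inequality (5) is of Boas–Bellman type [Be].

**Notation.** We write $e(x)=e^{2\pi ix}$ and $\tilde\psi(s)=\int_0^\infty\psi(x)x^{s-1}dx$. Dyadic variables run over $1,2,4,\dots$. The small number $\varepsilon>0$ may change from line to line. Implied constants may depend on $\Phi$, $\varepsilon$ and fixed test functions, but never on the numerator $a$.

## 2. Quoted results

**(a) The functional equation.** Let $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. For $j=0,1$, let
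$$\Gamma_j(s)=\prod_{i=1}^3\Gamma_{\mathbb R}(s+\kappa_{ij})$$
be the gamma factor of $\Phi_\infty\otimes\operatorname{sgn}^j$. We have $\operatorname{Re}\kappa_{ij}\ge-2/5$ by [LRS]. For symmetric squares this is immediate: the shifts are $(1-j,k-1,k)$ in weight $k$, and $(j,j+2it_f,j-2it_f)$ with $t_f$ real in the Maass case.

The function $L(s)$ is entire and of polynomial growth in vertical strips. On $\operatorname{Re}s=\frac12$, the two sums in the approximate functional equation [IK, Theorem 5.3] have the same absolute value. Hence on that line
$$L(s)\ll\Big|\int_{(1)}\frac{\Gamma_0(s+z)}{\Gamma_0(s)}\,L(s+z)\,e^{z^2}\frac{dz}{z}\Big|.\tag{1}$$

**(b) The Voronoi formula.** Let $\operatorname{Kl}(m,n;c)=\sum^*_{x\bmod c}e((m\bar x+nx)/c)$. For $(a,q)=1$, $d\ge1$ and $n\in\mathbb Z$, put
$$v_q^\pm(d,n)=\begin{cases}d\,q^{-1/2}\operatorname{Kl}(\bar a,\pm n;q/d)&\text{if }d\mid q,\\0&\text{otherwise.}\end{cases}$$
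Then for $\psi\in C_c^\infty(0,\infty)$,
$$\sum_{n\ge1} A(n)e\Big(\frac{an}q\Big)\psi(n)=\sum_\pm\frac1{2\pi i}\int_{(-1)}\tilde\psi(s)\gamma_\pm(s)\,q^{\frac32-3s}\sum_{d,n\ge1}\frac{A(n,d)v_q^\pm(d,n)}{(d^2n)^{1-s}}\,ds.\tag{2}$$
Here $\gamma_\pm$ are fixed linear combinations of the two ratios $\overline{\Gamma_j(1-\bar s)}/\Gamma_j(s)$. They are therefore holomorphic for $\operatorname{Re}s<3/5$. For fixed $\sigma<3/5$, Stirling's formula gives
$$\gamma_\pm(\sigma+it)\ll(1+|t|)^{3/2-3\sigma}.$$

Formula (2) is due to Miller and Schmid [MS, Theorem 1.18]. For its Dirichlet series form, see [KZ, Theorems 1.1 and 1.3]. Both references cover symmetric squares of holomorphic forms.

**(c) The classical Rankin–Selberg estimate.** Suppose a Dirichlet series with nonnegative coefficients converges for $\operatorname{Re}s>1$ and continues to a function of finite order whose only pole is a simple one at $s=1$. Suppose it has a functional equation $s\leftrightarrow1-s$ with $k\ge2$ factors $\Gamma_{\mathbb R}$. Landau's theorem says that its coefficients up to $x$ sum to
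$$\text{const}\cdot x+O\big(x^{(k-1)/(k+1)+\varepsilon}\big).$$
See [La] or [CN, Theorem 4.1]. The case $k=4$ gives the classical exponent $3/5$.

We use the case $k=9$, for the Rankin–Selberg $L$-function ([IK, §5.12], [Go, §7.4])
$$L(s,\Phi\times\tilde\Phi)=\zeta(3s)\sum_{d,n\ge1}\frac{|A(n,d)|^2}{(d^2n)^s}.$$
Subtract the asymptotic formulas at $x+h$ and $x$, and drop the factor $\zeta(3s)$ by positivity. This gives
$$\sum_{x<d^2n\le x+h}|A(n,d)|^2\ll h+M^{4/5+\varepsilon}\qquad(M\ge1,\ \ 0\le x,h\le2M).\tag{3}$$

**(d) The mean square of zeta.** For $T\ge1$ we have the classical bound $\int_{-T}^T|\zeta(\frac12+it)|^2dt\ll T^{1+\varepsilon}$.

## 3. Additive and multiplicative frequencies

The following lemma is the standard invariance of a Sobolev norm under a change of variable, here $x\mapsto\log x$.

**Lemma 1.** *Let $N,K\ge1$, and let $(b_n)$ be supported in $[N/2,2N]$. Then, with absolute implied constants,*
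$$\int_{\mathbb R}\Big|\sum b_nn^{\pm it}\Big|^2\frac{dt}{(1+|t|/K)^4}\asymp\int_{\mathbb R}\Big|\sum b_ne\Big(\frac{nu}N\Big)\Big|^2\frac{du}{(1+|u|/K)^4}.$$

*Proof.* For a Schwartz function $g$, put $\|g\|_K=\sum_{j=0}^2K^{-j}\|g^{(j)}\|_2$. By Plancherel, $\|g\|_K\asymp\|(1+|u|/K)^2\hat g\|_2$. So by $L^2$ duality, every finite complex measure $\mu$ satisfies
$$\big\|(1+|u|/K)^{-2}\hat\mu\big\|_2\asymp\sup_{\|g\|_K\le1}\Big|\int g\,d\mu\Big|.$$

Apply this to $\mu=\sum b_n\delta_{n/N}$ and $\nu=\sum b_n\delta_{\log(n/N)}$. Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$. Then
$$\int g\,d\nu=\int\chi(x)g(\log x)\,d\mu(x),\qquad\int g\,d\mu=\int\chi(e^y)g(e^y)\,d\nu(y).$$
By the chain rule and $K\ge1$, both new test functions have norm $O(\|g\|_K)$. Thus the two suprema are comparable. ∎

As a consequence, if $M,U\ge1$, $H=M/U$, and $(b_m)$ is supported in $[M,2M]$, then
$$\int_{|t|\le2U}\Big|\sum b_mm^{it}\Big|^2dt\ll\frac M{H^3}\int_0^H\!\!\int_{\mathbb R}\Big|\sum_{x<m\le x+h}b_m\Big|^2dx\,dh.\tag{4}$$
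Indeed, by Plancherel the double integral equals
$$\int_{\mathbb R}\Big|\sum b_me(m\beta)\Big|^2\int_0^H\Big(\frac{\sin\pi h\beta}{\pi\beta}\Big)^2dh\,d\beta.$$
The integral over $h$ is $\gg H^3(1+H|\beta|)^{-2}$. Now apply Lemma 1 with $N=M$, $K=U$ and $u=M\beta$.

## 4. Orthogonality on a typical short interval

Fix an integer $a$, a sign $\pm$ and $C\ge1$. Write $v_q=v_q^\pm$ and
$$\mathcal Q=\{q:\ C\le q<2C,\ (q,a)=1\}.$$
For $h>0$ and $x\in\mathbb R$, consider the Gram matrix
$$G_{q,q'}(x)=\sum_{\substack{d\ge1,\ n\in\mathbb Z\\x<d^2n\le x+h}}v_q(d,n)\overline{v_{q'}(d,n)}\qquad(q,q'\in\mathcal Q).$$
Let $E(x)$ be its Hilbert–Schmidt distance from $h$ times the identity:
$$E(x)^2=\sum_{q,q'\in\mathcal Q}\big|G_{q,q'}(x)-h\mathbf 1_{q=q'}\big|^2.$$

**Lemma 2.** *For all $h,M>0$,*
$$\int_0^{2M}E(x)^2dx\ll h\,C^{2+\varepsilon}(C^2+M).$$

*Proof.* Fix $q,q'$ and a common divisor $d$. Let $F_d(x)$ be the contribution of this $d$ to $G_{q,q'}(x)$. Put
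$$c=q/d,\qquad c'=q'/d,\qquad g=(c,c'),\qquad\ell=cc'/g,\qquad P=d^2\ell=qq'/g.$$
Opening both Kloosterman sums gives
$$\operatorname{Kl}(\bar a,\pm n;c)\overline{\operatorname{Kl}(\bar a,\pm n;c')}=\sum_{j\bmod\ell}\xi_j\,e(jn/\ell).$$
Here $\xi_j$ is a sum of roots of unity, one for each pair of reduced residues $r\bmod c$, $r'\bmod c'$ with $\pm(r/c-r'/c')\equiv j/\ell\pmod1$.

The map $(r,r')\mapsto r/c-r'/c'$ is a homomorphism from $\mathbb Z/c\mathbb Z\times\mathbb Z/c'\mathbb Z$ onto $\ell^{-1}\mathbb Z/\mathbb Z$. Its fibres have size $g$, so $|\xi_j|\le g$. Reduced fractions that agree modulo $1$ have the same denominator, so $\xi_0=\varphi(c)\mathbf 1_{q=q'}$.

The function $F_d$ has period $P$. Unfolding the sum over $n$ shows that, for each $j\in\mathbb Z$,
$$\frac1P\int_0^PF_d(x)e(-jx/P)\,dx=\frac{\xi_j}{\sqrt{qq'}}\int_0^he(jy/P)\,dy.$$
In particular its mean is $m_d=h\mathbf 1_{q=q'}\varphi(q/d)/q$. These means add up, over $d\mid(q,q')$, to exactly $h\mathbf 1_{q=q'}$.

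By Parseval's identity,
$$\int_0^P|F_d-m_d|^2dx\le\frac{Pg^2}{qq'}\sum_{j\ne0}\min\Big(h,\frac P{|j|}\Big)^2\le\frac{Pg^2}{qq'}\cdot4hP=4hqq',$$
where we bounded the sum by the corresponding integral over $\mathbb R$. The interval $[0,2M]$ is covered by at most $1+2M/P$ periods, so
$$\int_0^{2M}|F_d-m_d|^2dx\ll h\big(C^2+M\cdot(q,q')\big).$$
Sum over the $O(C^\varepsilon)$ values of $d$ by Cauchy–Schwarz. Then sum over $q,q'$, using $\sum_{q,q'<2C}(q,q')\ll C^{2+\varepsilon}$. ∎

**Lemma 3.** *Let $M,U\ge1$. Let $b(d,n)$ be supported on $M\le d^2n<2M$, with $|b(d,n)|\le|A(n,d)|$. Then*
$$\sum_{q\in\mathcal Q}\int_{|t|\le2U}\Big|\sum_{d,n}b(d,n)v_q(d,n)(d^2n)^{it}\Big|^2dt\ll(CM)^\varepsilon M\,Z(M),$$
*where*
$$Z(M)=M+(C+M^{1/2})\big(CU^{1/2}+CUM^{-1/10}\big).$$

*Proof.* Let $0<h\le H=M/U$, and put $B(x)=\sum_{x<d^2n\le x+h}|b(d,n)|^2$. This function is supported in $[0,2M]$. By (3),
$$\int B=h\sum_{d,n}|b(d,n)|^2\ll HM,\qquad\int B^2\le\sup B\int B\ll(H+M^{4/5+\varepsilon})HM.$$
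The Gram matrix $G(x)$ has operator norm at most $h+E(x)$. Therefore
$$\sum_{q\in\mathcal Q}\Big|\sum_{x<d^2n\le x+h}b(d,n)v_q(d,n)\Big|^2\le\big(h+E(x)\big)B(x).\tag{5}$$
By Cauchy–Schwarz and Lemma 2, the integral of (5) over $x$ is
$$\ll H^2M+(CM)^\varepsilon\big(HC^2(C^2+M)\big)^{1/2}\big((H+M^{4/5})HM\big)^{1/2}\ll(CM)^\varepsilon H^2Z(M).$$
Now apply (4), for each $q$, to $b_m=\sum_{d^2n=m}b(d,n)v_q(d,n)$, and sum over $q$. ∎

## 5. The arcs with a given numerator

Fix a smooth function $w$ supported in $[1/2,2]$. For $N\ge1$, put
$$S(\alpha)=\sum_nA(n)w(n/N)e(n\alpha),\qquad Q=N^{2/5}.$$

**Proposition 4.** *Uniformly in $a\in\mathbb Z$,*
$$\sum_{\substack{q\le Q\\(q,a)=1}}\int_{|\beta|\le1/(qQ)}\Big|S\Big(\frac aq+\beta\Big)\Big|^2d\beta\ll N^{23/25+\varepsilon}.$$

*Proof.* It suffices to treat $q\in\mathcal Q$ for one dyadic $C\le Q$. Put $K=N/(CQ)\ge1$ and
$$D_q(t)=\sum_nA(n)e(an/q)w(n/N)n^{-it},\qquad I_U=\sum_{q\in\mathcal Q}\int_{U\le1+|t|<2U}|D_q(t)|^2dt.$$
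On the arcs in question, $u=N\beta$ satisfies $|u|\le K$. By Lemma 1, their contribution is
$$\ll\frac1N\sum_{U\text{ dyadic}}(1+U/K)^{-4}I_U.\tag{6}$$

*Applying the Voronoi formula.* Fix $U$, and let $M_0=(CU)^3/N$. Apply (2) with $\psi(x)=w(x/N)x^{-it}$, for which $\tilde\psi(s)=N^{s-it}\tilde w(s-it)$. Split the absolutely convergent dual sum into dyadic blocks $M\le d^2n<2M$. Each block is a finite sum, so we may integrate it along $\operatorname{Re}s=\sigma$, where
$$\sigma=\tfrac7{12}\quad\text{if }M\le M_0,\qquad\sigma=-1\quad\text{if }M>M_0.$$
No pole is crossed, since $7/12<3/5$.

Write $s=\sigma+it+i\tau$. For $U\le1+|t|<2U$ we have $\gamma_\pm(s)\ll U^{3/2-3\sigma}(1+|\tau|)^{9/2}$, while $\tilde w(\sigma+i\tau)$ decays rapidly. Hence
$$D_q(t)\ll\sum_\pm\sum_MN^\sigma(CU)^{\frac32-3\sigma}M^{\sigma-1}\int_{\mathbb R}\Big|\sum_{d,n}b_{M,\tau}(d,n)v_q^\pm(d,n)(d^2n)^{it}\Big|\frac{d\tau}{1+\tau^2},$$
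where $b_{M,\tau}(d,n)=A(n,d)(d^2n/M)^{\sigma-1+i\tau}$ on the block and is $0$ elsewhere.

These coefficients do not depend on $q$ or $t$, and they satisfy the hypothesis of Lemma 3. That lemma and Minkowski's inequality give
$$I_U^{1/2}\ll N^{1/2}\sum_M(CM)^\varepsilon\Big(\frac M{M_0}\Big)^{\sigma-1/2}Z(M)^{1/2}.$$
The ratio $Z(M)/Z(M_0)$ is at most $(M_0/M)^{1/10}$ for $M\le M_0$, and at most $M/M_0$ for $M>M_0$. So in both cases
$$\Big(\frac M{M_0}\Big)^{\sigma-1/2}Z(M)^{1/2}\le\min\Big\{\Big(\frac M{M_0}\Big)^{1/30},\frac{M_0}M\Big\}Z(M_0)^{1/2}.$$
Summing the two geometric series (the first is empty if $M_0<1$), we get
$$I_U\ll(NU)^\varepsilon N\,Z(M_0).$$

*Inserting the parameters.* Write $N=R^5$ and $U=yK$. Then
$$C\le R^2,\qquad CU=yR^3,\qquad M_0=y^3R^4.$$
It follows that
$$Z(M_0)\le y^3R^4+(1+y^{3/2})R^2\big(y^{1/2}R^{5/2}+y^{7/10}R^{13/5}\big)\ll(1+y)^3R^{23/5}.$$
Since $R^{23/5}=N^{23/25}$ and $K\le N$, the sum (6) is
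$$\ll N^{23/25+\varepsilon}\sum_{U\text{ dyadic}}\frac{U^\varepsilon}{1+U/K}\ll N^{23/25+2\varepsilon}.\qquad∎$$

## 6. Proof of Theorem 2

By Dirichlet's theorem, every real $\alpha$ satisfies $|\alpha-a/q|\le1/(qQ)$ for some coprime $a,q$ with $1\le q\le Q$. If $|\alpha|\le\eta$, then $|a|\le1+Q\eta$. So Proposition 4 gives, for every $\eta>0$,
$$\int_{|\alpha|\le\eta}|S(\alpha)|^2d\alpha\ll(1+Q\eta)N^{23/25+\varepsilon}.$$
By Lemma 1 with $K=T$, it follows that for all $N,T\ge1$,
$$\begin{aligned}\frac1N\int_{-T}^T\Big|\sum_nA(n)w\Big(\frac nN\Big)n^{-it}\Big|^2dt&\ll\sum_{j\ge0}16^{-j}\int_{|\alpha|\le2^jT/N}|S(\alpha)|^2d\alpha\\&\ll N^\varepsilon\big(N^{23/25}+TN^{8/25}\big).\end{aligned}\tag{7}$$

Choose a smooth $w_0$ supported in $[1/2,2]$ with $\sum_{N\text{ dyadic}}w_0(x/N)=1$ for $x\ge1$. Insert this partition into the Dirichlet series $L(s+z)$ in (1). Integrate the piece indexed by $N$ along $z=\rho+i\tau$, where $\rho=1/10$ if $N\le T^{3/2}$ and $\rho=1$ otherwise.

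For $s=\frac12+it$ with $|t|\le T$, Stirling's formula gives
$$\frac{\Gamma_0(s+z)}{\Gamma_0(s)}\,\frac{e^{z^2}}z\ll T^{3\rho/2}e^{-\tau^2/2}.$$
Apply Minkowski's inequality. Then use (7) with $w(x)=w_0(x)x^{-1/2-\rho}$ and with $T+|\tau|$ in place of $T$. This yields
$$\Big(\int_{-T}^T|L(\tfrac12+it)|^2dt\Big)^{1/2}\ll\sum_{N\text{ dyadic}}\Big(\frac{T^{3/2}}N\Big)^\rho N^\varepsilon\big(N^{23/50}+T^{1/2}N^{4/25}\big).$$
The terms grow geometrically up to $N=T^{3/2}$ and decay geometrically afterwards. The sum is therefore
$$\ll T^{69/100+\varepsilon}+T^{37/50+\varepsilon}\ll T^{37/50+\varepsilon}.$$
Since $37/25=3/2-1/50$, Theorem 2 follows. ∎

## 7. Proof of Theorem 1

Write $\zeta(s)L(s)=\sum r(n)n^{-s}$, and put $T=X^{25/62}$. Choose a smooth $W:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$, vanishes on $[1+1/T,\infty)$, and satisfies $W^{(j)}\ll_jT^j$. Then $\tilde W(1)=1+O(1/T)$. Integration by parts gives
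$$\tilde W(s)\ll_j|s|^{-1}(T/|s|)^j\qquad(j\ge0,\ \ \tfrac12\le\operatorname{Re}s\le2).$$

By Cauchy–Schwarz, §2(d) and Theorem 2,
$$\int_{-U}^U|\zeta(\tfrac12+it)L(\tfrac12+it)|\,dt\ll U^{31/25+\varepsilon}\qquad(U\ge1).$$
Let $X/2\le Y\le X$. Mellin inversion and a shift to $\operatorname{Re}s=\frac12$ give
$$\begin{aligned}\sum_nr(n)W(n/Y)&=L(1)\tilde W(1)Y+O\Big(X^{1/2}\sum_{U\text{ dyadic}}U^{6/25+\varepsilon}\min(1,T/U)\Big)\\&=L(1)Y+O\big(X/T+X^{1/2}T^{6/25+\varepsilon}\big)\\&=L(1)Y+O\big(X^{37/62+\varepsilon}\big).\end{aligned}\tag{8}$$

Now take $\Phi=\operatorname{Sym}^2f$. Then $\zeta(s)L(s)=\zeta(2s)\sum\lambda(n)^2n^{-s}$, so $r(n)\ge0$. Hence $\sum_{n\le X}r(n)$ lies between the sums (8) with $Y=X/(1+1/T)$ and with $Y=X$. Therefore
$$\sum_{n\le X}r(n)=L(1)X+O\big(X^{37/62+\varepsilon}\big).\tag{9}$$

Finally, $\lambda(n)^2=\sum_{\ell^2m=n}\mu(\ell)r(m)$. Since $37/62>1/2$, (9) gives
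$$\sum_{n\le X}\lambda(n)^2=\sum_{\ell\le\sqrt X}\mu(\ell)\Big(L(1)\frac X{\ell^2}+O\big((X/\ell^2)^{37/62+\varepsilon}\big)\Big)=\frac{L(1)}{\zeta(2)}X+O\big(X^{37/62+\varepsilon}\big).$$
As $37/62=3/5-1/310$, this proves Theorem 1. ∎

**Corollary 5.** *Formula (9) holds unconditionally for $\Phi=\operatorname{Sym}^2f$. It also holds for every Hecke–Maass cusp form $\Phi$ for $\mathrm{SL}_3(\mathbb Z)$ that satisfies $A(n)\ll n^\varepsilon$.*

*Proof.* The first case was just proved. In the second, $r(n)\ll n^\varepsilon$. So the sum (8) with $Y=X$ differs from $\sum_{n\le X}r(n)$ by $O(X^{1+\varepsilon}/T)=O(X^{37/62+\varepsilon})$. ∎

This is Huang's theorem on $1\boxplus\Phi$, under the same hypotheses, with $1/310$ in place of $1/560$.
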